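# A Short Proof that Upward and Rectilinear Planarity are W[1]-hard Parameterized by Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen, Khazaliya, Kindermann, Liotta, Montecchiani and Simonov proved that upward planarity testing and rectilinear planarity testing are W[1]-hard parameterized by treewidth, and that ETH excludes running time $f(\mathrm{tw})\cdot n^{o(\mathrm{tw})}$ for both. We give a short proof in which one digraph serves both problems. We first express Clique as the task of placing the vertices of a narrow plane graph on a line, at prescribed distances. We then replace edges by spirals of squares, whose rotations play the role of the distances. No flow problem, triangulation, dual graph or classification of embeddings is needed.

## 1 Introduction

A drawing of a graph is *planar* if it has no crossings. A planar drawing of a digraph is *upward* if every arc rises strictly from its tail to its head. A planar drawing is *rectilinear* if every edge is a single horizontal or vertical segment. *Upward Planarity Testing* and *Rectilinear Planarity Testing* ask whether such drawings exist.

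Both problems can be solved in polynomial time when the embedding is prescribed [2, 18], and both are NP-complete when it is not [15]. Both are in XP parameterized by treewidth [5, 10]. Jansen et al. [16] showed that this cannot be improved to fixed-parameter tractability under standard assumptions. We give a new proof of their theorem.

**Theorem 1.** *Parameterized by treewidth, Upward Planarity Testing and Rectilinear Planarity Testing are W[1]-hard. Unless the Exponential Time Hypothesis (ETH) fails, there is no computable $f$ for which either problem can be solved in time $f(\mathrm{tw})\cdot n^{o(\mathrm{tw})}$ on $n$-vertex graphs of treewidth $\mathrm{tw}$.*

The proof in [16] (we compare with its arXiv version) goes from Multicolored Clique to planar All-or-Nothing Flow, and from there to Circulating Orientation. It then triangulates and dualizes the instance, controlling the pathwidth with theorems from [3] and [1]. Finally it treats the two drawing problems separately. For each, it imports a *tendril* gadget of Garg and Tamassia [15] and determines all embeddings of the resulting graph. Bodlaender and Szilágyi [4] have since shown that the intermediate problems are XALP-complete parameterized by outerplanarity.

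Our proof has two steps and verifies all its gadgets from scratch. Three changes make it shorter.

- We assign numbers to vertices instead of flows to edges. The reduction from Clique then produces a grid with diagonals, whose drawing and width are evident.
- We extract a solution from a drawing using only the exterior angle sum of a polygon. We never need to know the embedding or the outer face, so triconnectivity plays no role.
- One gadget is rigid in both drawing styles, and yes-instances have a drawing that is rectilinear and, once rotated, upward.

Several ideas come from earlier work. Our intermediate problem is Saxe's [17]; on plane graphs it is the dual form of Circulating Orientation. The grid follows Marx's Grid Tiling scheme (see [7, Ch. 14]). Letting two signals cross by giving them distinguishable magnitudes is an idea used in [13, 16]. Our spiral is a version of the tendril, and scaling tendrils to absorb small errors is also done in [15, 16]. The rotation of a path is closely related to spirality [8, 11], and Frati [14] encoded Partition in upward planarity.

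Section 2 collects definitions and the results we cite. Section 3 states the two reductions and derives Theorem 1, and Section 4 concludes. The two lemmas marked ($\star$) are proved in full in Appendices A and B.

## 2 Preliminaries

All graphs are simple, and $[k]=\{1,\dots,k\}$. The treewidth and the pathwidth $\mathrm{pw}$ of a digraph are those of its underlying graph. We reduce from the following problem, which is W[1]-hard and, under ETH, has no $f(k)\cdot|V(G)|^{o(k)}$-time algorithm [6, 7].

> **Clique**
> **Input:** A graph $G$ and an integer $k\le |V(G)|$.
> **Parameter:** $k$.
> **Question:** Does $G$ have $k$ pairwise adjacent vertices?

The intermediate problem is the following.

> **Line Realization**
> **Input:** A graph $P$ with lengths $w\colon E(P)\to\mathbb Z_{\ge0}$, given in unary.
> **Question:** Is there a *realization*, that is, a map $p\colon V(P)\to\mathbb R$ with $|p(u)-p(v)|=w(uv)$ for every edge $uv$?

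A *frame* is an instance $(P,w)$ in which $P$ is connected and comes with a rectilinear planar drawing whose horizontal edges are exactly the edges of length $w=0$. The lengths $w$ are otherwise unrelated to distances in the drawing.

**Rotation.** Consider a path or cycle in a planar straight-line drawing. Its *turn* at a vertex is the signed angle in $(-\pi,\pi)$ by which its direction changes there; left turns are positive. Its *rotation* is the sum of its turns, taken over the inner vertices in the case of a path. Reversal negates the rotation. A cycle has rotation $2\pi$ if it runs counterclockwise and $-2\pi$ otherwise. If it has a unique highest or lowest vertex, the turn there has the same sign as the rotation.

We use two classical results on drawings.

**Theorem 2 ([9]).** *Every upward planar digraph has an upward planar straight-line drawing.*

**Theorem 3 ([18, 19]).** *Let every angle of a connected plane graph carry a label from $\{\pi/2,\pi,3\pi/2,2\pi\}$. The graph has a rectilinear planar drawing with this embedding and these angles if and only if*

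1. *the labels around each vertex sum to $2\pi$, and*
2. *the sum of $\pi-\text{label}$ over the angles of a face is $2\pi$ for each internal face and $-2\pi$ for the outer face.*

The sum in condition 2 is the rotation that the labels prescribe for the boundary walk, traversed with the face on its left. We also need a folklore bound.

**Observation 1.** *Suppose that edges $uv$ of a graph are replaced by gadgets, each attached only at $u$ and $v$, whose new vertices induce a graph of pathwidth at most $c$. Then the pathwidth grows by at most $c+1$.*

*Proof.* Duplicate bags so that each replaced edge has a bag $X$ of its own containing its ends. Replace $X$ by $X\cup Y_1,\dots,X\cup Y_r$, where $Y_1,\dots,Y_r$ is a path decomposition of the new vertices. ∎

## 3 Overview

### 3.1 Hardness of Line Realization

Regard the vertices of $G$ as numbers and let $B$ be large. A clique $a_1,\dots,a_k$ is represented by placing node $(i,j)$ of a grid at
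$$(a_1+\dots+a_i)+B\,(a_1+\dots+a_j).$$
The diagonal of square $(i,j)$ then spans the distance $a_i+Ba_j$. This number determines both $a_i$ and $a_j$, so a list of allowed distances for the diagonal can test whether they are adjacent. A list is enforced by parallel paths, each of which excludes one distance.

**Lemma 1 ($\star$).** *From an instance $(G,k)$ of Clique one can compute in polynomial time a frame of pathwidth at most $2k+3$ that has a realization if and only if $G$ has a $k$-clique.*

### 3.2 From Line Realization to the planarity testing problems

A frame is realizable exactly when its edge lengths can be given signs so that they cancel around every cycle. We replace each edge of positive length by a spiral whose number of windings is a large multiple of that length. A drawing chooses whether the spiral winds left or right, and this gives the sign. Every cycle has rotation only $\pm2\pi$, so the signed lengths must cancel.

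**Lemma 2 ($\star$).** *From a frame $(P,w)$ one can compute in polynomial time an acyclic digraph $H$ of maximum degree at most four, with $\mathrm{pw}(H)\le\mathrm{pw}(P)+4$, for which the following are equivalent.*

- *(a) $(P,w)$ has a realization.*
- *(b) $H$ has a rectilinear planar drawing in which every arc points east or north.*
- *(c) $H$ is upward planar.*
- *(d) The underlying graph of $H$ is rectilinear planar.*

*Proof of Theorem 1.* The two lemmas turn $(G,k)$ into an equivalent instance $H$ of either problem. This takes polynomial time, and $H$ has treewidth at most $\mathrm{pw}(H)\le 2k+7$. Hence both problems are W[1]-hard. Since $H$ has $|V(G)|^{O(1)}$ vertices, an $f(\mathrm{tw})\cdot n^{o(\mathrm{tw})}$-time algorithm for either would solve Clique in time $g(k)\cdot|V(G)|^{o(k)}$ for a computable $g$, contradicting ETH. ∎

## 4 Conclusion

One reduction gives both lower bounds. As in [16], they hold already for the parameter pathwidth and for bounded degree. The reduction also applies to every drawing style that lies between (b) and (c), or between (b) and (d). In particular, Theorem 1 holds for *Rectilinear-Upward Planarity Testing* [12], which asks for a rectilinear planar drawing with no arc pointing down. We have not addressed the question of XNLP-completeness raised in [16].

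## A From Clique to Line Realization

**The grid.** Let $N=|V(G)|+1$ and $B=4N$, and identify the vertex set of $G$ with $V=\{N+1,\dots,2N-1\}$. For $i,j\in[k]$ define
$$A_{ij}=\begin{cases}\{(a,a):a\in V\}&\text{if }i=j,\\ \{(a,b):ab\in E(G)\}&\text{if }i\ne j.\end{cases}$$
Take *nodes* $(i,j)$ for $0\le i,j\le k$, and add each of the following *links* whenever both of its ends exist.

| Link | List $L$ | Scale $M$ |
|---|---|---|
| $(i-1,j)\to(i,j)$ | $V$ | $N$ |
| $(i,j-1)\to(i,j)$ | $\{Bb:b\in V\}$ | $BN$ |
| $(i-1,j-1)\to(i,j)$ | $\{a+Bb:(a,b)\in A_{ij}\}$ | $BN$ |

Every list is contained in $\{M+1,\dots,2M-1\}$. Given a real function $q$ on the nodes, the *increment* of a link $u\to v$ is $q(v)-q(u)$. We call $q$ *valid* if the absolute value of every increment belongs to the list of its link.

**Claim 1.** *A valid function exists if and only if $G$ has a $k$-clique.*

*Proof.* If $a_1,\dots,a_k$ form a clique, then $q(i,j)=(a_1+\dots+a_i)+B(a_1+\dots+a_j)$ is valid.

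Conversely, let $q$ be valid. A number has at most one representation $\alpha+B\beta$ with $|\alpha|,|\beta|\in V$, because two possible values of $\alpha$ differ by less than $B$. The increment of the diagonal $(i-1,j-1)\to(i,j)$ has three such representations. One comes from the route through $(i,j-1)$, one from the route through $(i-1,j)$, and one from its own list. So the three coincide.

Opposite sides of each square therefore have equal increments. Thus $(i-1,j)\to(i,j)$ has an increment $\alpha_i$ independent of $j$, and $(i,j-1)\to(i,j)$ has an increment $B\beta_j$ independent of $i$. The third representation gives $(|\alpha_i|,|\beta_j|)\in A_{ij}$. For $i=j$ this says $|\alpha_i|=|\beta_i|$. For $i\neq j$ it then says that $|\alpha_i|$ and $|\alpha_j|$ are adjacent. ∎

**The paths of a link.** Consider a link $u\to v$ with list $L$ and scale $M$. For each $s\in\{M,\dots,2M\}\setminus L$, join $u$ to $v$ by a new path with edge lengths
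$$2s,\quad M+1,\quad \underbrace{1,\dots,1}_{M-1}.$$

**Claim 2.** *Positions $p(u),p(v)$ extend to a realization of all these paths if and only if $x=\frac12|p(v)-p(u)|$ belongs to $L$.*

*Proof.* The positions extend to a path exactly when $p(v)-p(u)$ is a signed sum of its lengths. The signed sums of $M+1,1,\dots,1$ are $\pm2,\pm4,\dots,\pm2M$. As $s\ge M$, the path for $s$ is thus realizable if and only if $x$ is an integer with
$$1\le|x-s|\le M.$$
Every $x\in L$ satisfies this for all the chosen $s$. Conversely, the paths for $s=M$ and $s=2M$ force $x\in\{M,\dots,2M\}$, and the path for $s$ forces $x\ne s$. Hence $x\in L$. ∎

**Proof of Lemma 1.** Draw node $(i,j)$ as a horizontal *bar* of width $4$ with midpoint $(c,h)=(3(i-j),\,i+j)$. Draw the paths of each link entering it as disjoint vertical segments between the two bars, with $x$-coordinates in

- $(c-2,c-1)$ for the link from $(i-1,j)$,
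- $(c-1,c+1)$ for the link from $(i-1,j-1)$, and
- $(c+1,c+2)$ for the link from $(i,j-1)$.

```
              ======== (i,j) ========
              |||     |||||||     |||
  === (i-1,j) ===     |||||||     === (i,j-1) ===
              |||     |||||||     |||
              ====== (i-1,j-1) ======
```
*Figure 1. One square of the grid. The diagonal link passes between two bars.*

Bars at the same height have midpoints $6$ apart, and consecutive heights are offset by $3$. So the drawing has no crossings. On each bar, make the attachment points vertices, join consecutive ones by edges of length $0$, and discard the two overhanging ends. The result is a frame $(P,w)$. It has $O(k^2N^4)$ edges, each of length $O(N^2)$.

A realization is constant on each bar; write its value on bar $(i,j)$ as $2q(i,j)$. By Claim 2, such values extend to a realization if and only if $q$ is valid. By Claim 1, the frame is realizable if and only if $G$ has a $k$-clique.

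Finally, the drawing lies in the union of the horizontal lines at heights $0,\dots,2k$ and finitely many vertical lines. So $P$ is a minor of a subdivided grid with $2k+1$ rows. The grid has pathwidth at most $2k+1$, and subdividing adds at most $2$ by Observation 1. ∎

## B From Line Realization to Upward and Rectilinear Planarity Testing

**The spiral.** Let $m\ge1$. Starting in a cell of the square lattice, walk from cell to cell: $2$ steps north, $4$ west, $6$ south, $8$ east, $10$ north, and so on, for $4m+1$ legs in total. The $O(m^2)$ visited cells form a strip that does not touch itself.

```
. . . . . . . . Z
. . . . . . . . #
. . . . . . . . #
. . . . . . . . #
# # # # # . . . #
# . . . # . . . #
# . . . A . . . #
# . . . . . . . #
# . . . . . . . #
# . . . . . . . #
# # # # # # # # #
```
*Figure 2. The strip for $m=1$, with first cell A and last cell Z.*

The *spiral* $S_m$ is the digraph formed by the corners and sides of these cells, with every side directed east or north. We call this drawing of $S_m$ its *model*. The cells, in order, form a path decomposition of width $3$.

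The *entry* of $S_m$ is the southwest corner of the first cell, and its *exit* is the northeast corner of the last cell. They split the boundary of the strip into two paths from entry to exit. The one that has the strip on its left is the *spine*. In the model, the spine starts east and makes $4m+1$ left turns, each between two sides of one cell. At its other inner vertices it passes straight from one cell to the next.

**Claim 3.** *In every planar straight-line drawing of $S_m$ that is upward or rectilinear, there is a sign $\sigma\in\{1,-1\}$ such that the rotation of the spine differs from $2\pi m\sigma$ by less than $\pi$.*

*Proof.* We first show that consecutive cells $Q,Q'$ are drawn on opposite sides of their common edge.

- In a rectilinear drawing, both are rectangles. If they lay on the same side, two edges would overlap.
- In an upward drawing, name them so that $Q$ is south or west of $Q'$ in the model. The source of $Q$ has a nontrivial directed path to every vertex of $Q'$, so it lies below all of $Q'$. Likewise the sink of $Q'$ lies above all of $Q$. Thus neither quadrilateral contains the other. Their boundaries meet only in the common edge, so their interiors are disjoint.

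Now traverse each cell in the order that is counterclockwise in the model; the spine follows this order on every cell it borders. Consecutive cells traverse their common edge in opposite directions and lie on opposite sides of it. So in the drawing the cells are either all counterclockwise or all clockwise. Set $\sigma=1$ in the first case and $\sigma=-1$ in the second.

In a rectilinear drawing, the spine turns by $\sigma\pi/2$ at its $4m+1$ corners. At its other inner vertices, the right angles of two consecutive cells add up to a straight angle. Its rotation is therefore $\sigma(2\pi m+\pi/2)$.

In an upward drawing, the spine ascends where it goes east or north in the model, and descends elsewhere. It thus switches between ascending and descending at exactly $2m$ vertices: the turns from north to west and from south to east. Each of these is the sink or source of its cell, and hence the unique highest or lowest vertex of that quadrilateral. So the turn there has sign $\sigma$.

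Track the direction of the spine as a real angle $\varphi$, measured from the positive $x$-axis and updated by adding the turns. No edge is horizontal, and each turn is smaller than $\pi$ in absolute value. Hence $\lfloor\varphi/\pi\rfloor$ changes by $\sigma$ at each of the $2m$ switches and is unchanged at all other vertices. The total change of $\varphi$ is therefore within less than $\pi$ of $2\pi m\sigma$. ∎

**Proof of Lemma 2.** Direct all edges of $P$ east or north, and let $\theta=3|V(P)|$. To obtain $H$, replace every vertical arc $e=uv$ by a copy of $S_{\theta w(e)}$, together with an arc from $u$ to its entry and an arc from its exit to $v$.

The directed frame and the spirals are acyclic, so $H$ is acyclic. It has maximum degree at most four and polynomial size. Observation 1 gives $\mathrm{pw}(H)\le\mathrm{pw}(P)+4$.

*(b) implies (c) and (d).* The drawing in (b) is rectilinear, and rotating it counterclockwise by $\pi/4$ makes it upward.

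*Each of (c) and (d) implies (a).* Take a planar straight-line drawing of $H$ that is upward or rectilinear; in case (c) it exists by Theorem 2. For a vertical arc $e=uv$ of $P$, let $\sigma_e$ be the sign that Claim 3 gives for its spiral, and put
$$\delta(u,v)=\sigma_e w(e),\qquad \delta(v,u)=-\sigma_e w(e).$$
On horizontal edges put $\delta=0$.

Let $C$ be a cycle with $\ell$ edges in the underlying graph of $P$, and let $D\in\mathbb Z$ be the sum of $\delta$ along $C$. Routing $C$ through the spines gives a cycle in the drawing of $H$, which has rotation $\pm2\pi$. By Claim 3, the spines contribute $2\pi\theta D$ to this rotation, up to an error of at most $\pi\ell$. There are at most $3\ell$ other turns, namely at entries, exits and vertices of $C$. Hence
$$2\pi\theta|D|\le2\pi+4\pi\ell .$$
Since $2\ell+1<3\ell\le\theta$, this forces $D=0$.

So $\delta$ sums to zero around every cycle. Fix a root in $P$, and let $p(v)$ be the sum of $\delta$ along any path from the root to $v$. Then $p(v)-p(u)=\delta(u,v)$ for every edge $uv$, and $p$ is a realization.

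*(a) implies (b).* Let $p$ be a realization. For each vertical arc $e=uv$ of $P$, let $m=\theta w(e)$ and choose a *shape* for its spiral.

- If $p(v)>p(u)$, take the model.
- Otherwise, take the reflection of the model in a southwest–northeast line.

The reflection exchanges east and north. So in both shapes all arcs point east or north, the entry is the southwest corner of the first cell, and the exit is the northeast corner of the last cell. In both shapes, let the two attaching arcs point north, as $e$ does.

A walk from $u$ to $v$ along either side of the strip now starts and ends heading north. In between it winds $m$ full turns, to the left in the model and to the right in the reflection. In both cases its rotation is
$$2\pi\theta\,\big(p(v)-p(u)\big).\tag{1}$$

Embed $H$ by substituting each spiral, embedded as in its shape, for its edge in the plane graph $P$. Label the angles at vertices of $P$ as in the drawing of $P$, and all other angles as in the chosen shapes. Condition 1 of Theorem 3 holds at every vertex, and condition 2 holds for every cell.

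Every other face of $H$ arises from a face of $P$, which satisfies condition 2. Whenever the boundary walk of that face in $P$ passes along an edge from $x$ to $y$, the corresponding walk in $H$ gains rotation $2\pi\theta(p(y)-p(x))$. For vertical edges this is (1) or its reversal, and for horizontal edges both quantities are zero. These gains cancel around a closed walk, so condition 2 still holds.

By Theorem 3, $H$ has a rectilinear planar drawing with the prescribed angles. Rotate it so that one arc points in the direction chosen for it above. The angles agree with the chosen directions and $H$ is connected, so every arc then points in its chosen direction, which is east or north. ∎
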